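\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\sk}{\mathsf k}

\title[Five-dimensional non-commutative minifolds]
{Twisted K3 surfaces and five-dimensional non-commutative minifolds}
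\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct five-dimensional non-commutative minifolds of Euler degrees
\(5832,\) \(8748,\) and \(12150.\) None of their Euler forms is realized by
a smooth projective variety. The construction attaches a geometric helix of
period \(2d+2\) to a two-periodic Koszul sequence of spherical objects on a
twisted Calabi--Yau variety of dimension \(d.\) Elliptic curves of degree
nine give threefolds of Euler degree \(72.\) The fivefolds come from K3
surfaces of degrees \(6,4,2\) with Brauer classes of orders \(2,3,5.\) We
prove the Koszul property using stability conditions parametrized by convex
hyperbolic polygons.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work over the complex numbers. A smooth projective variety of dimension
\(n\) is a \emph{minifold} if its derived category has a full exceptional
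collection of length \(n+1,\) see \cite{GKMS}. Few minifolds are known.
Besides projective spaces and odd-dimensional quadrics, there are the
threefolds \(V_5,X_{22}\) and the fivefolds
\(X^5_{12},X^5_{16},X^5_{18}.\)

Loginov and Orlov \cite{LO1} extended this notion to smooth proper DG
categories. A non-commutative minifold of dimension \(n\) has a full
geometric helix of period \(n+1,\) and \(T=S^{-1}[n],\) where \(S\) is the
Serre functor, acts on its rational Grothendieck group by one unipotent
Jordan block. Its \emph{Euler degree} plays the role of \((-K_X)^n,\) see
Subsection~\ref{subsec:minifolds}. They proved that in dimension three the
Euler matrices form five mutation classes. Four of them come from varieties.
The remaining class, of degree \(72,\) is realized by the family \(M_{72},\)
which is defined by an explicit potential and studied in \cite{LO2}. As far
as we know, this is the only Euler form of a non-commutative minifold in the
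literature that does not come from a variety.

This leaves two questions. Do such minifolds exist in higher dimensions?
Is there a geometric construction behind them? Our main result answers the
first question. It follows from Theorem~\ref{thm:fivefolds}.

\begin{introtheorem}\label{thm:A}
There exist five-dimensional non-commutative minifolds of Euler degrees
\(D=5832,\) \(8748,\) and \(12150.\) They have full geometric helices
\((F_i)_{i\in\ZZ}\) for which \(\dim\Hom(F_i,F_j)\) is invariant under
\((i,j)\mapsto(i+2,j+2).\) For \(k=1,\ldots,5,\) these dimensions are
\[
\begin{array}{c|c|c}
D&\dim\Hom(F_0,F_k)&\dim\Hom(F_1,F_{k+1})\\
\hline
5832&16,\,53,\,124,\,350,\,508&4,\,17,\,52,\,98,\,268\\
8748&10,\,23,\,82,\,140,\,346&4,\,23,\,46,\,140,\,226\\
12150&18,\,30,\,137,\,189,\,555&3,\,30,\,47,\,189,\,255.
\end{array}
\]
None of the three Euler forms is isometric to the Euler form on the
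numerical Grothendieck group of a smooth projective variety.
\end{introtheorem}

Two of these degrees exceed the degree \(7776\) of \(\mathbb P^5.\) By
\cite[Proposition~2.7]{LO1}, the minifolds in Theorem~\ref{thm:A} are
non-commutative Fano varieties of geometric type.

The proof also answers the second question. Let \(Y\) be a smooth projective
variety of dimension \(d\geq1\) with trivial canonical bundle, \(\alpha\) a
Brauer class, and \(H\) a line bundle on \(Y.\) A \emph{pure two-periodic
sequence} consists of spherical objects \(E_i\in D^b(Y,\alpha)\) with
\(E_{i+2}=E_i\otimes H\) such that \(\Hom^\bullet(E_i,E_j)\) is concentrated
in degree zero for \(i<j.\) The next statement combines
Theorem~\ref{thm:helix} and Corollary~\ref{cor:minifold}.

\begin{introtheorem}\label{thm:B}
Suppose that the \(\ZZ\)-algebra \(\mathcal R\) of a pure two-periodic
sequence is Koszul. Let \(\mathcal B\) be its quotient by \(d+1\) sections of
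\(H\) without common zeros. Then the stable category of finite-dimensional
\(\mathcal B\)-modules has a full geometric helix of period \(2d+2.\) If the
Hilbert matrix of \(\mathcal B\) has determinant \((1-t^2)^{2d+2},\) then
this category is a non-commutative minifold of dimension \(2d+1.\)
\end{introtheorem}

Every base-point-free pencil of degree nine on an elliptic curve gives in
this way a threefold of Euler degree \(72,\) see Example~\ref{ex:elliptic}.
For \(d=2,\) the difficulty is to prove the Koszul property, which we do in
Theorem~\ref{thm:koszul}.

\begin{introtheorem}\label{thm:C}
For each \((N,p)\in\{(3,2),(2,3),(1,5)\}\) there is a K3 surface \(Y\) with
\(\Pic Y=\ZZ H\) and \(H^2=2N,\) a Brauer class \(\alpha\) of order \(p,\)
and a pure two-periodic sequence in \(D^b(Y,\alpha)\) satisfying all the
hypotheses of Theorem~\ref{thm:B}. The resulting minifolds have Euler degree
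\(3^5\cdot2Np^2.\)
\end{introtheorem}

Spherical classes on \((Y,\alpha)\) are points of a hyperbolic plane, and the
other points of this plane are central charges of stability conditions. The
classes of the \(E_i\) are the vertices of a convex polygon. Their syzygies
are vertices of a second polygon, obtained by a half-turn about the midpoint
of a side. The union of the two polygons is convex and has no spherical class
in its interior, see Lemma~\ref{lem:convex}. This keeps all these objects
stable on the union and yields the required vanishing. The role of the Brauer
class is to remove unwanted spherical classes. For example, on an untwisted
quartic surface the bundles \(\mathcal O(j)\) with \(j\equiv0,1\pmod3\) have
the Euler pairings of the case \((2,3),\) but the equation of the surface is
a cubic relation in their algebra.

Theorem~\ref{thm:B} was suggested by \cite{LO2}, where the quadratic dual of
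the algebra of \(M_{72}\) is identified with a Veronese subalgebra of a
quantum plane modulo three cubes. Its one-periodic prototype is the duality
between intersections of quadrics and graded Clifford algebras \cite{Kap}.
The relation between geometric helices and Koszul Frobenius algebras is due
to Bondal and Polishchuk \cite{BP}. Polishchuk \cite{Pol} used iterated
kernels to prove the Koszul property on elliptic curves; see also \cite{CN}
for algebras of elliptic helices. The hyperbolic picture of stability
conditions in Picard rank one comes from \cite{BB,Kaw}. The Ap\'ery-like
operators of order three in \cite{AvSZ} guided the search for the lattices,
but are not used in the proofs.

We do not classify five-dimensional minifolds, and we do not settle the
boundedness question of \cite{LO1}.

\section{Preliminaries}

\subsection{Minifolds, Euler degree, and index}\label{subsec:minifolds}

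We write \(\Hom^q(E,F)=\Hom(E,F[q]).\) Let \(\mathcal D\) be the perfect
derived category of a smooth proper DG algebra, with Serre functor \(S\) and
Euler form \(\chi.\) The helix generated by a full exceptional collection
\((F_1,\ldots,F_{n+1})\) is determined by \(F_{i+n+1}\simeq TF_i,\) where
\(T=S^{-1}[n].\) It is \emph{geometric} if \(\Hom^q(F_i,F_j)=0\) for
\(i\leq j\) and \(q\ne0.\)

\begin{definition}[{\cite[Definition~2.6]{LO1}}]
The category \(\mathcal D\) is a \emph{non-commutative minifold of dimension
\(n\)} if it has a full geometric helix of period \(n+1\) and \(T\) acts on
\(K_0(\mathcal D)\otimes\mathbb Q\) by a single Jordan block with
eigenvalue \(1.\)
\end{definition}

Let \(\mathcal D\) be such a minifold, with \(n\geq1.\) For \(j=1,2,\) let
\(Q_j\simeq\ZZ^j\) be the cokernel of \((T-1)^j\) on \(K_0(\mathcal D)\)
modulo torsion. The projection to \(Q_1\simeq\ZZ\) is denoted by \(\rk.\)
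Since \(T\) is an isometry, the form \(\chi(u,(T-1)^nv)\) factors through
\(Q_1\) in both variables. Hence, there is an integer \(D\) such that
\begin{equation}\label{eq:degree}
 \chi(u,T^kv)=D\,\rk(u)\rk(v)\frac{k^n}{n!}+O(k^{n-1}).
\end{equation}
We call \(D\) the \emph{Euler degree}. For \(n=3,\) it agrees with the Euler
degree of \cite[Section~3]{LO1}. The \emph{index} \(w\) is the largest
integer dividing the endomorphism \(T-1\) of \(Q_2.\) Both numbers depend
only on the Euler form, because this form determines the Serre operator.

\begin{lemma}\label{lem:obstruction}
If \(K_0(\mathcal D)\) is isometric to the numerical Grothendieck group of a
smooth projective variety \(X,\) then \(w^n\) divides \(D.\)
\end{lemma}

\begin{proof}
Comparing Serre operators shows that \(T\) corresponds to tensoring with
\(\omega_X^{-1}\) up to sign. The sign is positive, since both operators are
unipotent. The relation \((T-1)^n\ne0\) gives \(\dim X\geq n.\) The first
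\(\dim X+1\) powers of an ample line bundle are numerically independent, so
\(\dim X=n.\) By Riemann--Roch, \(D=(-K_X)^n.\)

Let \(N^1(X)\) be the group of divisors modulo numerical equivalence. Rank
and first Chern class define a surjection onto \(\ZZ\oplus N^1(X)\) that
kills the image of \((T-1)^2.\) The target is free of rank at least two, so
it is \(Q_2.\) There \(T(r,c)=(r,c-rK_X).\) Thus, \(w\) divides \(K_X\) in
\(N^1(X).\)
\end{proof}

\subsection{Two-periodic \texorpdfstring{\(\ZZ\)}{Z}-algebras}

A \(\ZZ\)-algebra \(\mathcal R\) will mean a linear category with objects
\(i\in\ZZ\) and finite-dimensional spaces \(\mathcal R(i,j)\) of morphisms
from \(i\) to \(j,\) such that \(\mathcal R(i,i)=\mathbb C\) and
\(\mathcal R(i,j)=0\) for \(i>j.\) Modules are contravariant functors. The
projective module \(P_j=\mathcal R(-,j)\) has a simple quotient \(\sk_j.\)
The algebra is \emph{Koszul} if \(\Ext^q(\sk_j,\sk_i)=0\) unless \(q=j-i.\)
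Equivalently, each \(\sk_j\) has a projective resolution whose \(q\)-th term
is a sum of copies of \(P_{j-q}.\)

All our algebras come with a periodicity automorphism \(i\mapsto i+2.\) The
\emph{Hilbert matrix} \(\mathcal R(t)\) has rows and columns indexed by
\(\epsilon,\epsilon'\in\{0,1\}\) and entries
\(\sum_{j\equiv\epsilon'\,(2)}\dim\mathcal R(\epsilon,j)\,t^{j-\epsilon}.\)
A \emph{central element of degree two} is a natural transformation from the
identity to the periodicity automorphism. It is \emph{regular} if
multiplication by it is injective. The following fact is standard for graded
algebras, see \cite[Chapter~2]{PP}.

\begin{lemma}\label{lem:quotient}
If \(\mathcal R\) is Koszul and \(\xi\) is a regular central element of
degree two, then \(\mathcal R'=\mathcal R/(\xi)\) is Koszul.
\end{lemma}

\begin{proof}
The modules \(\Tor_q^{\mathcal R}(\sk_j,\mathcal R')\) are \(\sk_j\) for
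\(q=0,\) \(\sk_{j-2}\) for \(q=1,\) and zero otherwise. The change-of-rings
spectral sequence gives exact sequences
\[
 \Ext^{q-2}_{\mathcal R'}(\sk_{j-2},\sk_i)\longrightarrow
 \Ext^q_{\mathcal R'}(\sk_j,\sk_i)\longrightarrow
 \Ext^q_{\mathcal R}(\sk_j,\sk_i).
\]
By induction on \(q,\) both outer terms vanish unless \(q=j-i.\)
\end{proof}

\section{Geometric helices from Calabi--Yau varieties}

In this section we prove Theorem~\ref{thm:B}. Let \((Y,\alpha),\) \(H,\) and
\(d\) be as in the Introduction, and put \(m=2d+2.\) The Serre functor of
\(D^b(Y,\alpha)\) is \([d].\) An object \(E\) is \emph{spherical} if
\(\Hom^\bullet(E,E)=\mathbb C\oplus\mathbb C[-d].\) Fix a pure two-periodic
sequence \((E_i),\) and put \(\mathcal R(i,j)=\Hom(E_i,E_j).\) By Serre
duality, for all \(i,j\) we have
\begin{equation}\label{eq:two-rows}
 \Hom^\bullet(E_i,E_j)=\mathcal R(i,j)\oplus\mathcal R(j,i)^\vee[-d].
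\end{equation}

\subsection{The Frobenius quotient}

Let \(\xi_0,\ldots,\xi_d\) be sections of \(H\) without common zeros. They are
central elements of degree two in \(\mathcal R.\) Put
\(\mathcal B=\mathcal R/(\xi_0,\ldots,\xi_d).\)

\begin{lemma}\label{lem:frobenius}
The sequence \(\xi_0,\ldots,\xi_d\) is regular, and there are isomorphisms of
\(\mathcal B\)-modules \(\mathcal B(-,j)\simeq\mathcal B(j-m,-)^\vee.\)
\end{lemma}

\begin{proof}
The Koszul complex of the sections is exact on \(Y.\) Tensor it with \(E_j\)
and apply \(\Hom^\bullet(E_i,-).\) We obtain a spectral sequence converging
to zero, with columns numbered \(-d-1,\ldots,0.\) By \eqref{eq:two-rows},
only the rows \(0\) and \(d\) are non-zero. The only possible higher
differential joins the left end of row \(d\) to the right end of row \(0.\)
Hence, this differential is an isomorphism, and row \(0\) is exact except at
its right end.

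Row \(0\) is the Koszul complex of the \(\xi_a\) on \(\mathcal R,\) so the
sequence is regular. The isomorphism identifies \(\mathcal B(i,j)\) with the
kernel of
\[
 \mathcal R(j-m,i)^\vee\longrightarrow
 \bigl(\mathcal R(j-m+2,i)^\vee\bigr)^{\oplus(d+1)},
\]
which is \(\mathcal B(j-m,i)^\vee.\) It is natural in \(E_i.\)
\end{proof}

In particular, there are polynomials \(h_0,h_1,g_0,g_1\) in \(z=t^2\) such
that
\begin{equation}\label{eq:hilbert-B}
 \mathcal B(t)=(1-z)^{d+1}\mathcal R(t)
 =\begin{pmatrix}h_0(z)&t\,g_0(z)\\t\,g_1(z)&h_1(z)\end{pmatrix}.
\end{equation}
They have non-negative coefficients and degrees at most \(d+1.\) The lemma
also shows that projective and injective objects coincide in the category of
finite-dimensional \(\mathcal B\)-modules. Let \(\mathcal D\) be its stable
category. It is an algebraic triangulated category with Serre functor
\(S=\nu[-1],\) where \(\nu\) is the Nakayama functor, see \cite{Hap}. We have
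\(\nu(P_j)=\mathcal B(j,-)^\vee\simeq P_{j+m},\) and therefore
\(\nu(\sk_j)\simeq\sk_{j+m}.\)

\subsection{The helix}

\begin{theorem}\label{thm:helix}
Suppose that \(\mathcal R\) is Koszul. Then \(\mathcal D\) is smooth and
proper, and the objects \(F_i=\sk_{-i}[i]\) form a full geometric helix of
period \(m.\) With \(\delta=h_0h_1-zg_0g_1,\) one has
\begin{equation}\label{eq:hilbert-A}
\begin{aligned}
 \sum_{k\geq0}\dim\Hom(F_0,F_k)t^k&=\frac{h_1(z)+tg_1(z)}{\delta(z)},\\
 \sum_{k\geq0}\dim\Hom(F_1,F_{k+1})t^k&=\frac{h_0(z)+tg_0(z)}{\delta(z)}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:quotient} and~\ref{lem:frobenius}, the algebra
\(\mathcal B\) is Koszul. The formula for \(\nu\) gives
\(SF_i\simeq F_{i-m}[m-1].\) If \(q+j-i\geq0,\) then
\[
 \Hom^q(F_i,F_j)=\Ext_{\mathcal B}^{q+j-i}(\sk_{-i},\sk_{-j}),
\]
since the simple modules are not projective. This space vanishes unless
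\(q=0,\) and in that case \(i\leq j.\) If \(q+j-i<0,\) the same argument
applies to the Serre dual space \(\Hom^{m-1-q}(F_j,F_{i-m}).\) It vanishes
unless \(q=m-1\) and \(i\geq j+m.\) Thus, any \(m\) consecutive objects form
an exceptional collection, and \(\Hom^q(F_i,F_j)=0\) for \(i\leq j\) and
\(q\ne0.\)

By Lemma~\ref{lem:frobenius}, the composition factors of \(P_j\) are among
\(\sk_{j-m},\ldots,\sk_j,\) and each of the two extreme ones occurs once.
Since \(P_j=0\) in \(\mathcal D,\) each extreme factor lies in the
triangulated subcategory generated by the other \(m\) simple modules. By
induction in both directions, \((F_1,\ldots,F_m)\) is full. Hence,
\(\mathcal D\simeq\Perf\bigl(\operatorname{End}(F_1\oplus\cdots\oplus F_m)\bigr),\)
see \cite[Theorem~3.8]{Kel}. This endomorphism algebra is finite-dimensional
and directed, so it is smooth and proper.

The linear resolutions of the simple modules show that the Hilbert matrix of
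the spaces \(\Ext_{\mathcal B}^{j-i}(\sk_j,\sk_i)=\Hom(F_{-j},F_{-i})\) is
\[
 \mathcal B(-t)^{-1}
 =\frac1{\delta}\begin{pmatrix}h_1&tg_0\\tg_1&h_0\end{pmatrix}.
\]
The series in \eqref{eq:hilbert-A} are the sums of its columns.
\end{proof}

\begin{corollary}\label{cor:minifold}
If, in addition, \(\delta=(1-z)^m,\) then \(\mathcal D\) is a non-commutative
minifold of dimension \(n=2d+1\) and Euler degree
\[
 D=(d+1)^n\gcd\bigl(h_0(1),h_1(1),g_0(1),g_1(1)\bigr).
\]
\end{corollary}

\begin{proof}
For \(k\geq0,\) the number \(\chi(F_0,T^kF_0)\) is the coefficient of
\(z^{(d+1)k}\) in \(h_1(z)/(1-z)^{n+1}.\) It is a polynomial in \(k\) with
leading term \(h_1(1)(d+1)^nk^n/n!,\) and \(h_1(1)>0.\) The minimal polynomial
of \(T\) annihilates this sequence, so it has \(1\) as a root of multiplicity
at least \(n+1.\) Since \(K_0(\mathcal D)\) has rank \(n+1,\) the operator
\(T\) has one Jordan block. In the same way, \eqref{eq:degree} and
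\eqref{eq:hilbert-A} show that the numbers \(D\rk(F_i)\rk(F_j)\) are
\((d+1)^n\) times the values of \(h_0,h_1,g_0,g_1\) at \(1.\) The products
\(\rk(F_i)\rk(F_j)\) have greatest common divisor \(1,\) which gives \(D.\)
\end{proof}

\subsection{A criterion for the Koszul property}

For objects \(E,K\) of \(D^b(Y,\alpha),\) put
\(L_EK=\Cone\bigl(\Hom^\bullet(E,K)\otimes E\to K\bigr)[-1].\) For
\(k\in\ZZ\) and \(a\geq0,\) define
\begin{equation}\label{eq:syzygies}
 K_{k,0}=E_{k+1},\qquad K_{k-1,a+1}=L_{E_k}K_{k,a}.
\end{equation}
These objects are spherical, since \(L_{E_k}\) is a shift of a spherical
twist.

\begin{lemma}\label{lem:criterion}
Suppose that \(\Hom^q(E_j,K_{k,a})=0\) whenever \(j\leq k,\) \(a\geq0,\) and
\(q\ne0.\) Then \(\mathcal R\) is Koszul.
\end{lemma}

\begin{proof}
Consider the modules \(N_{k,a}=\bigoplus_{j\leq k}\Hom(E_j,K_{k,a})\) and the
sequences
\[
 0\longrightarrow N_{k-1,a+1}\longrightarrow
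 \Hom(E_k,K_{k,a})\otimes P_k\longrightarrow N_{k,a}\longrightarrow0.
\]
At an object \(j<k,\) they are exact by the hypothesis and the defining
triangle. At \(j=k,\) the first term is zero and the second map is an
isomorphism. The module \(N_{k,0}\) is the kernel of \(P_{k+1}\to\sk_{k+1}.\)
Splicing the sequences gives a linear resolution of \(\sk_{k+1}.\)
\end{proof}

\begin{example}\label{ex:elliptic}
Let \(Y\) be an elliptic curve, and let \(E_0,E_1,H\) be line bundles of
degrees \(0,3,9.\) Write \(\rho\) for the rank of \(K_{k,a}\) and put
\(\beta=\chi(E_k,K_{k,a}).\) The corresponding numbers for \(K_{k-1,a+1}\)
are \(\rho'=\beta-\rho\) and
\(\beta'=(\deg E_k-\deg E_{k-1})\rho'-\beta.\) Starting from \((1,3)\) or
\((1,6),\) this recursion produces the pairs
\[
 (6j+1,9j+3),\ (3j+2,9j+9)
 \qquad\text{or}\qquad
 (3j+1,9j+6),\ (6j+5,9j+9),
\]
where \(j\geq0.\) Spherical objects on \(Y\) are shifts of stable sheaves.
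By induction, positivity of these pairs shows that \(K_{k,a}\) is a stable
bundle of slope greater than \(\deg E_k.\) Thus,
Lemma~\ref{lem:criterion} applies. Here \(h_0=h_1=1+7z+z^2,\) \(g_0=3+6z,\)
and \(g_1=6+3z,\) so \(\delta=(1-z)^4.\) Every base-point-free pencil in
\(|H|\) therefore gives a minifold of dimension three and Euler degree
\(2^3\cdot9=72.\)
\end{example}

\section{Three lattices and their polygons}\label{sec:lattices}

In this section we define the lattices and the convex sets used in the proof
of Theorem~\ref{thm:C}.

\subsection{The lattices}

Let \((N,p,\gamma)\) be one of the triples \((3,2,0),\) \((2,3,2),\)
\((1,5,1).\) Put
\begin{gather*}
 \Lambda=\{(r,l,s)\in\ZZ^3\mid s\equiv r+\gamma l\!\!\pmod p\},\\
 \chi\bigl((r,l,s),(r',l',s')\bigr)=rs'+r's-2Nll'.
\end{gather*}
This form has signature \((1,2).\) To a vector \(v\) with \(r>0\) and
\(\chi(v,v)>0\) we attach the point \((x,y)=(l/r,s/r)\) of
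\[
 \HH=\{(x,y)\in\mathbb R^2\mid y>Nx^2\}.
\]
This is a projective model of the hyperbolic plane, in which geodesics are
straight. A \emph{root} is a vector \(v\in\Lambda\) with \(r>0\) and
\(\chi(v,v)=2.\) We identify a root with its point, at which
\(y-Nx^2=1/r^2.\) Any two roots \(v,v'\) satisfy \(\chi(v,v')>0.\)

The map
\[
 L(r,l,s)=(r,\ l+pr,\ s+2Npl+Np^2r)
\]
is an isometry of \(\Lambda\) and preserves the orientation of \(\HH.\)
Define roots \(e_i\) by \(e_0=(1,0,1),\) by the value of \(e_1\) in the table
below, and by \(e_{i+2}=Le_i.\)

The half-turn about the point of a vector \(u\) is
\(v\mapsto\frac{2\chi(u,v)}{\chi(u,u)}u-v.\) Let \(J_k\) be the half-turn
about \(e_k,\) so that \(J_kv=\chi(e_k,v)e_k-v.\) Let \(I_k\) be the half-turn
about \(e_k+e_{k+1}.\) It interchanges \(e_k\) and \(e_{k+1}.\) Write
\(I_0v=\lambda(v)(e_0+e_1)-v.\) Direct computation gives
\begin{equation}\label{eq:table}
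\begin{array}{c|ccc}
(N,p)&(3,2)&(2,3)&(1,5)\\
\hline
e_1&(2,1,2)&(1,1,3)&(1,1,2)\\
e_{-1}&(2,-3,14)&(1,-2,9)&(1,-4,17)\\
e_2&(1,2,13)&(1,3,19)&(1,5,26)\\
\chi(e_0,e_1),\ \chi(e_1,e_2)&4,\ 16&4,\ 10&3,\ 18\\
p\lambda(r,l,s)&r-2l+s&2r-2l+s&3r-2l+2s\\
I_0e_{-1}=J_1e_2&(31,14,19)&(9,7,11)&(17,13,10).
\end{array}
\end{equation}

\begin{lemma}\label{lem:half-turns}
Each \(I_k\) preserves \(\Lambda,\) and \(J_kI_k=I_{k-1}L^{-1}.\) In
particular,
\begin{equation}\label{eq:half-turns}
 J_kI_ke_i=I_{k-1}e_{i-2},\qquad J_{k+1}e_{k+2}=I_ke_{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
The congruence defining \(\Lambda\) shows that \(\lambda\) is integral on
\(\Lambda.\) Thus, \(I_0\) preserves \(\Lambda.\) By the last row of
\eqref{eq:table}, the orientation-preserving isometry \(J_1I_0L^{-1}\)
interchanges \(e_1\) and \(e_2.\) It therefore equals \(I_1,\) which proves
both assertions for \(k=1.\) The involution \(I_{-1}=L^{-1}I_1L=L^{-1}J_1I_0\)
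equals its inverse \(I_0J_1L=J_0I_0L.\) This is the identity for \(k=0.\) The
remaining cases follow by conjugation with powers of \(L.\)
\end{proof}

\subsection{The polygons}

Let \(\ell_k\) be the line through \(e_k\) and \(e_{k+1}.\) The slopes of these
lines strictly increase with \(k.\) For \(N=1,2,\) this holds because all
\(e_k\) lie on the parabola \(y=Nx^2+1.\) For \(N=3,\) the slopes are
\(\ldots,-4,0,8,12,\ldots.\) Hence, the open region \(\Pi\) above the polygonal
line with vertices \(e_k\) is convex. Put
\[
 \Omega_k=\Pi\cup(e_k,e_{k+1})\cup I_k\Pi,
\]
where \((u,v)\) denotes an open segment.

\begin{lemma}\label{lem:convex}
The open set \(\Omega_k\) is convex and contains no roots. Moreover, let
\(f=I_ke_i\) with \(i\leq k.\) Then \(x(f)>x(e_k),\) and the segment
\((e_j,f)\) meets \(\Omega_k\) for every \(j\leq k.\)
\end{lemma}

\begin{proof}
The function \(y-Nx^2\) increases with \(y\) and is strictly concave on each
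side of \(\Pi.\) On \(\overline\Pi\) with its vertices removed, it is therefore
greater than \(1\) for \(N=1,2,\) and greater than \(1/4\) for \(N=3.\) In the
first two cases, this set contains no roots. In the third, a root in it would
have the form \((1,l,3l^2+1).\) Such a vector belongs to \(\Lambda\) only for
even \(l,\) and then it is a vertex. Since \(I_k\) preserves \(\Lambda,\) the
set \(\Omega_k\) contains no roots.

The convex polygons \(\Pi\) and \(I_k\Pi\) lie on opposite sides of their
common side. Their other sides at \(e_{k+1}\) lead to \(e_{k+2}\) and to
\(I_ke_{k-1}=J_{k+1}e_{k+2}.\) Thus, the angle of \(\Omega_k\) at \(e_{k+1}\) is
straight. Applying \(I_k,\) we see that the angle at \(e_k\) is straight as
well. Hence, \(\Omega_k\) is convex, it coincides near \(e_k\) with the
half-plane above \(\ell_{k-1},\) and \(I_k\ell_{k+1}=\ell_{k-1}.\)

Since \(e_i\notin\ell_{k+1},\) the point \(f\) lies strictly above
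\(\ell_{k-1}.\) It also lies on or below \(\ell_k.\) Comparing the slopes of
these lines gives \(x(f)>x(e_k).\) The segment \((e_k,f)\) meets \(\Omega_k\)
near \(e_k.\) For \(j<k,\) the point \(e_j\) lies on or above \(\ell_{k-1}.\)
Therefore, \((e_j,f)\) passes strictly above \(e_k\) and meets \(\Pi.\)
\end{proof}

\section{Koszul algebras on twisted K3 surfaces}

In this section we realize the roots \(e_i\) by a pure two-periodic sequence
and prove that its algebra is Koszul.

\subsection{The surfaces}

Take two hyperbolic planes in the K3 lattice, with standard bases
\(u_1,u_1'\) and \(u_2,u_2'.\) The vectors
\[
 H=u_1+Nu_1',\qquad b=-\gamma u_1'+u_2-u_2'
\]
span a primitive sublattice and satisfy \(H^2=2N,\) \(b^2=-2,\) and
\(b\cdot H=-\gamma.\) By surjectivity of the period map, a very general period
orthogonal to \(H\) defines a K3 surface \(Y\) with \(\Pic Y=\ZZ H.\) Changing
the sign of the marking if necessary, we may assume that \(H\) is ample. The
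system \(|H|\) is base-point-free \cite{SD}, so three general sections of
\(H\) have no common zeros.

Let \(\alpha\) be the Brauer class of the \(B\)-field \(B=b/p.\) It has order
\(p.\) Twisted Mukai vectors take values in the lattice of classes
\(v\in H^*(Y,\ZZ)\) for which \(e^{-B}v\) is rational algebraic, and the Euler
form is minus the Mukai pairing, see \cite{HS}. This lattice has the basis
\((p,b,0),\) \((0,H,0),\) \((0,0,1).\) Multiplication by \(e^{-B}\) sends these
vectors to
\[
 (p,0,1/p),\qquad(0,H,\gamma/p),\qquad(0,0,1).
\]
Writing \(e^{-B}v=(pr,lH,s/p)\) thus identifies the twisted Mukai lattice and
its Euler form with \((\Lambda,\chi).\) Tensoring with \(H\) acts as \(L.\)

\subsection{Stability conditions}

For \(q=(x,y)\in\HH,\) put
\[
 Z_q(r,l,s)=-(s-yr)+\sqrt{-1}\,(l-xr).
\]
Up to the action of \(\operatorname{GL}_2^+(\mathbb R),\) this is the Mukai
pairing with \(\exp(B+\tau H/p),\) where \(\operatorname{Re}\tau=x,\)
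\(\operatorname{Im}\tau>0,\) and \(N|\tau|^2=y.\) If \(v\) is a root, then
\(Z_q(v)/r\) is the vector from \(q\) to \(v,\) rotated through \(\pi/2.\) In
particular, \(Z_q\) vanishes on a root only when \(q\) is that root.

We use the following facts about the distinguished component of the space of
stability conditions on \(D^b(Y,\alpha).\) See \cite{Bri} for the untwisted
theory, and \cite[Sections~2 and~3.1]{HMS} and \cite[Section~2]{BM} for the
twisted case.

\begin{enumerate}[label=\textup{(S\arabic*)}]
\item For \(y-Nx^2\gg0\) there is a continuous family of stability conditions
\(\sigma_q\) with central charges \(Z_q.\) Their hearts are the tilts of the
category of twisted sheaves at the slope \(l/r=x.\) Tensoring with \(H\) takes
\(\sigma_q\) to \(\sigma_{Lq},\) up to a shear of the central charge that
preserves the heart.
\item The central charge is a covering map onto Bridgeland's domain
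\(\mathcal P_0^+,\) which contains \(Z_q\) whenever \(q\) is not a root.
Stability of an object is an open condition, and semistability is closed.
\item For a fixed stability condition, only finitely many classes of
semistable objects have central charge in a given bounded set.
\item For every stability condition, every root is the class of a semistable
object.
\item The stable factors of a semistable spherical object are spherical.
\end{enumerate}

By (S2) and Lemma~\ref{lem:convex}, the family \(\sigma_q\) extends uniquely to
\(\Pi,\) and then from \(\Pi\) to each \(\Omega_k.\) We denote phases by
\(\phi_q.\)

\begin{lemma}\label{lem:visible}
Let \(A\) be a spherical object whose class is a root \(v.\) Let
\(C\subset\Omega_k\) be a connected set such that \((q,v)\) contains no root
for any \(q\in C.\) If \(A\) is stable at one point of \(C,\) then it is stable
at every point of \(C.\)
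\end{lemma}

\begin{proof}
By (S2), it is enough to show that semistability at \(q\in C\) implies
stability. By (S5), the stable factors of \(A\) have classes \(\pm v_i,\) where
the \(v_i\) are roots. Two non-isomorphic stable objects of the same phase
have only \(\Hom^1\) between them, so their Euler pairing is non-positive. The
pairing of two roots is positive. Hence, up to isomorphism, there is at most
one factor of each sign. If there is only one factor, then \(A\) is stable,
since \(v\) is primitive.

Otherwise \(v=n_1v_1-n_2v_2\) with \(n_1,n_2>0,\) so \(v_1\) lies strictly
between \(v\) and \(v_2.\) The numbers \(Z_q(v),\) \(Z_q(v_1),\) and
\(-Z_q(v_2)\) lie on one ray. Thus, \(q\) lies strictly between \(v_1\) and
\(v_2.\) It follows that \(v_1\in(q,v),\) contrary to the assumption.
\end{proof}

\begin{definition}
A spherical object is \emph{normalized} if its class is a root and, at every
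point of \(\Pi,\) it is stable of phase in \((-1,1).\)
\end{definition}

\begin{lemma}\label{lem:normalized}
Let \(A\) be a spherical object whose class is a root
\(v\in\overline\Omega_k.\) If \(A\) is stable of phase in \((-1,1)\) at one
point of \(\Omega_k,\) then the same holds on all of \(\Omega_k.\) In
particular, \(A\) is normalized.
\end{lemma}

\begin{proof}
For \(q\in\Omega_k,\) convexity gives \((q,v)\subset\Omega_k.\) Stability
follows from Lemmas~\ref{lem:convex} and~\ref{lem:visible}. The phase is an
odd integer only if \(v\) lies directly above \(q.\) This cannot happen: the
open convex set \(\Omega_k\) contains an upward vertical ray, and hence
contains such a ray from each of its points.
\end{proof}

\begin{lemma}\label{lem:pure}
Let \(A,A'\) be normalized objects with classes \(v,v'\in\overline\Omega_k,\)
where \(x(v)<x(v').\) Suppose that \(q\in(v,v')\cap\Omega_k.\) Then
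\(\phi_q(A')=\phi_q(A)+1,\) and \(\Hom^\bullet(A,A')\) is concentrated in
degree zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normalized}, both objects are stable at \(q,\) with phases in
\((-1,1).\) Their central charges point in opposite directions, and \(Z_q(v')\)
has positive imaginary part. This gives the equality of phases. Thus,
\(A[1]\) and \(A'\) are non-isomorphic stable objects of the same phase. By
stability and Serre duality, \(\Hom^j(A[1],A')=0\) for \(j\ne1.\)
\end{proof}

We also need a standard wall-crossing statement.

\begin{lemma}\label{lem:wall}
Let \(0\to K\to G\to A^{\oplus h}\to0\) be an exact sequence of
\(\sigma_{q_0}\)-semistable objects of phase \(\phi,\) with \(K\) and \(A\)
stable and \(\Hom(A,G)=0.\) Then \(G\) is stable at every \(q\) sufficiently
close to \(q_0\) for which \(\phi_q(K)<\phi_q(A).\)
\end{lemma}

\begin{proof}
Suppose that \(G\) is not stable at \(q.\) Refine its Harder--Narasimhan
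filtration at \(q\) to one with stable factors. Let \(G'\to G\) be the first
step, and let \(G''\ne0\) be its cone. For \(q\) close to \(q_0,\) all
\(\sigma_{q_0}\)-semistable factors of \(G'\) and \(G''\) have phases close to
\(\phi.\) Their central charges add up to \(Z_{q_0}(G),\) so they are bounded.
By (S3), all these phases equal \(\phi\) once \(q\) is close enough.

Thus, \(G'\) is a proper non-zero subobject of \(G\) in the category of
\(\sigma_{q_0}\)-semistable objects of phase \(\phi.\) It contains \(K,\) since
otherwise it would be a sum of copies of \(A.\) Hence, \([G']=[K]+j[A]\) with
\(j<h.\) The argument of \(Z_q(G')\) is then smaller than that of \(Z_q(G),\)
contrary to the choice of \(G'.\)
\end{proof}

\subsection{The sequence and its syzygies}

For \(i=0,1,\) choose \(q\in\Pi\) such that \(Z_q(v)\notin\mathbb RZ_q(e_i)\)
for every \(v\in\Lambda\) not proportional to \(e_i.\) This excludes countably
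many lines. By (S4), there is a \(\sigma_q\)-semistable object \(E_i\) of class
\(e_i.\) It is stable because \(e_i\) is primitive, and it is then spherical
because \(\chi(e_i,e_i)=2.\) After an even shift, it is normalized by
Lemma~\ref{lem:normalized}. Define all \(E_i\) by \(E_{i+2}=E_i\otimes H.\) By
(S1) and Lemma~\ref{lem:normalized}, each \(E_i\) is normalized of class
\(e_i.\)

\begin{proposition}\label{prop:syzygies}
The object \(K_{k,a}\) defined in \eqref{eq:syzygies} is normalized of class
\(I_ke_{k-a}.\)
\end{proposition}

\begin{proof}
We use induction on \(a.\) For \(a=0,\) the assertion holds because
\(I_ke_k=e_{k+1}.\) Suppose that \(K=K_{k,a}\) is normalized of class
\(f=I_ke_{k-a}.\) Put \(E=E_k\) and \(K'=L_EK=K_{k-1,a+1}.\) By
\eqref{eq:half-turns}, the class of \(K'\) is
\[
 f'=J_kf=I_{k-1}e_{k-a-2},
\]
as required. It remains to show that \(K'\) is normalized.

By Lemma~\ref{lem:convex}, we have \(x(f)>x(e_k),\) and there is a point
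\(q_0\in(e_k,f)\cap\Omega_k.\) Lemma~\ref{lem:pure} gives an exact sequence
\[
 0\longrightarrow K\longrightarrow K'[1]\longrightarrow
 \Hom(E,K)\otimes E[1]\longrightarrow0
\]
of \(\sigma_{q_0}\)-semistable objects of the same phase. The defining triangle
of \(K'\) gives \(\Hom(E[1],K'[1])=0.\) Let \(q\) be close to \(q_0\) and above
the line through \(e_k\) and \(f.\) The angle at \(q\) from \(e_k\) to \(f\) is
less than \(\pi,\) so \(\phi_q(K)<\phi_q(E[1]).\) By Lemma~\ref{lem:wall}, the
object \(K'\) is stable at \(q.\) Its phase is close to
\(\phi_{q_0}(E)\in(-1,0).\) We may also assume that the line through \(q\) and
\(f'\) contains no root other than \(f'.\)

The point \(e_k\) lies between \(f'\) and \(q_0.\) Hence, the segment \((f',q)\)
contains a point \(q'\) directly above \(e_k,\) and \(q'\in\Pi.\) By convexity,
\([q',q]\subset\Omega_k.\) Lemma~\ref{lem:visible} shows that \(K'\) is stable
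along \([q',q].\) Its phase is constant there, because the direction towards
\(f'\) is constant. Thus, \(K'\) is stable of phase in \((-1,1)\) at the point
\(q'\) of \(\Pi\subset\Omega_{k-1}.\) Since \(f'\in\overline\Omega_{k-1},\) it is
normalized by Lemma~\ref{lem:normalized}.
\end{proof}

\begin{theorem}\label{thm:koszul}
The objects \(E_i\) form a pure two-periodic sequence, and its
\(\ZZ\)-algebra is Koszul.
\end{theorem}

\begin{proof}
Let \(j\leq k\) and \(a\geq0.\) By Proposition~\ref{prop:syzygies} and
Lemma~\ref{lem:convex}, the pair \((E_j,K_{k,a})\) satisfies the hypotheses of
Lemma~\ref{lem:pure}. Hence, \(\Hom^\bullet(E_j,K_{k,a})\) is concentrated in
degree zero. The case \(a=0\) shows that the sequence is pure. The Koszul
property now follows from Lemma~\ref{lem:criterion}.
\end{proof}

\section{The five-dimensional minifolds}

In this section we compute the Euler forms and complete the proofs of
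Theorems~\ref{thm:A} and~\ref{thm:C}. Choose any three sections of \(H\)
without common zeros. Let \(\mathcal B,\) \(\mathcal D,\) and \(F_i\) be
obtained by applying Theorem~\ref{thm:helix} to the sequence of
Theorem~\ref{thm:koszul}.

\begin{theorem}\label{thm:fivefolds}
The category \(\mathcal D\) is a five-dimensional non-commutative minifold of
Euler degree \(3^5\cdot2Np^2\) and index \(3p.\) The dimensions of the spaces
\(\Hom(F_i,F_j)\) are those of Theorem~\ref{thm:A}. The Euler form of
\(\mathcal D\) is not realized by a smooth projective variety.
\end{theorem}

\begin{proof}
For \(i<j,\) we have \(\dim\mathcal R(i,j)=\chi(e_i,e_j).\) Substitution in
\eqref{eq:hilbert-B} gives the following coefficients, in increasing order of
degree:
\[
\begin{array}{c|cccc}
(N,p)&h_0&h_1&g_0&g_1\\
\hline
(3,2)&1,11,11,1&1,47,47,1&4,28,16&16,28,4\\
(2,3)&1,17,17,1&1,17,17,1&4,22,10&10,22,4\\
(1,5)&1,24,24,1&1,24,24,1&3,29,18&18,29,3.
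\end{array}
\]
The polynomial \(\delta=h_0h_1-zg_0g_1\) is palindromic of degree six, with
constant term \(1.\) In the three cases, its coefficients of \(z,z^2,z^3\) are
\[
\begin{array}{lll}
58-64,&575-560,&1036-1056;\\
34-40,&323-308,&580-600;\\
48-54,&624-609,&1154-1174.
\end{array}
\]
Thus, \(\delta=(1-z)^6.\) The greatest common divisors of the values at
\(z=1\) are \(24,36,50,\) that is, \(2Np^2.\) By Corollary~\ref{cor:minifold},
the category \(\mathcal D\) is a minifold of dimension five and Euler degree
\(5832,\) \(8748,\) or \(12150,\) respectively. Expanding \eqref{eq:hilbert-A}
gives the table in Theorem~\ref{thm:A}.

To compute the index, let \(\bar e_i=(r,l)\in\ZZ^2\) consist of the first two
coordinates of \(e_i.\) We claim that
\begin{equation}\label{eq:recurrence}
 \sum_{a=0}^6(-1)^a\dim\mathcal B(j-a,j)\,\bar e_{1-j+a}=0
 \qquad\text{for all }j.
\end{equation}
By periodicity, it is enough to consider \(j=1\) and \(j=0.\) The dimensions
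in the sum are then the coefficients of \(h_1(t^2)+tg_0(t^2)\) and
\(h_0(t^2)+tg_1(t^2),\) respectively. The coordinates of
\(\bar e_0,\ldots,\bar e_7\) are
\[
\begin{array}{c|cc}
(N,p)&r&l\\
\hline
(3,2)&1,2,1,2,1,2,1,2&0,1,2,5,4,9,6,13\\
(2,3)&1,1,1,1,1,1,1,1&0,1,3,4,6,7,9,10\\
(1,5)&1,1,1,1,1,1,1,1&0,1,5,6,10,11,15,16,
\end{array}
\]
and \eqref{eq:recurrence} follows by substitution.

The group \(K_0(\mathcal D)\) is generated by the classes
\([\sk_i]=(-1)^i[F_{-i}],\) subject to the relations \([P_j]=0.\) By
\eqref{eq:recurrence}, the assignment \([F_i]\mapsto\bar e_{i+1}\) defines a
homomorphism \(K_0(\mathcal D)\to\ZZ^2.\) It is surjective, since
\(\bar e_0,\bar e_1\) form a basis. As \(TF_i\simeq F_{i+6},\) it intertwines
\(T\) with \((r,l)\mapsto(r,l+3pr).\) It therefore identifies \(\ZZ^2\) with
\(Q_2,\) and the index is \(3p.\)

In each of the three cases \(2N<p^3.\) Hence, \(0<3^5\cdot2Np^2<(3p)^5,\) and
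the fifth power of the index does not divide the Euler degree. The last
assertion follows from Lemma~\ref{lem:obstruction}.
\end{proof}

\end{document}
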